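\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}
\title[Apartments in dual polar spaces]{A short proof of the metric characterization of apartments in dual polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a polar space of rank $n$ and let $\Gamma_{n-1}(\Pi)$ be its dual polar graph.
Pankov proved that every isometric copy of the hypercube graph $H_{m}$, $m\le n$,
in $\Gamma_{n-1}(\Pi)$ is an apartment in a parabolic subspace.
We give a short proof which constructs the required frame of $\Pi$ directly, for all $m$ at once.
It rests on two dimension counts and on an observation about one edge of the cube in each direction.
The same argument applies to certain subsets of $H_{m}$, for example to cycles of length $2m$.
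\end{abstract}

\maketitle

\section{Introduction}
The question behind this note comes from the theory of buildings \cite{Tits}.
In the chamber graph of a building, the apartments are exactly the isometric copies of
a fixed apartment \cite[p.~90]{Brown}.
One can ask whether this remains true when chambers are replaced by the vertices of one type,
that is, by a Grassmannian of the building.
A description of apartments in some Grassmannians by means of independent subsets,
rather than distances, is given in \cite{CKS}.

For the Grassmannian of $k$-dimensional subspaces of an $n$-dimensional vector space, $1<k<n-1$,
the answer is positive only when $n=2k$ \cite{PankovJ}.
For the Grassmannian of maximal singular subspaces of a polar space it is always positive.
More generally, Pankov \cite[Theorem 2]{Pankov} showed that every isometric hypercube
in a dual polar graph is an apartment in a parabolic subspace (Theorem \ref{main} below).
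The later papers \cite{PankovH,KP}, on half-spin Grassmannians and on the other polar Grassmannians,
quote this theorem without reproving it, and we know of no other proof.

Our purpose is to simplify the argument of \cite{Pankov}.
We keep its basic idea, which is to attach a point of the polar space to each facet of the cube.
The statements of Lemma \ref{between} and of the equivalence \eqref{eq3} also come from there.
The rest changes as follows.
\begin{enumerate}
\item[$\bullet$]
Lemma \ref{between} is obtained in \cite{Pankov} by induction along a geodesic,
using collinearity and maximality at each step.
Here it is one inequality between codimensions.
This is the usual computation in a modular lattice, and we claim no novelty for it.
\item[$\bullet$]
In \cite{Pankov} the theorem is reduced to the case $m=n$.
This requires the quotient polar space, the identification of its dual polar space,
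and the correspondence between its frames and apartments of a parabolic subspace.
We use none of these. A second dimension count, a synthetic form of
the familiar passage to an orthogonal complement, yields a frame of the original space.
\item[$\bullet$]
In \cite{Pankov} a separate lemma shows that the constructed points are independent and span
the vertices of the cube, and the frame property is deduced from it.
We read the frame property off a single edge, and that lemma is no longer needed.
\end{enumerate}
Section 2 fixes the notation and lists the textbook facts that we use, all of which are also used in \cite{Pankov}.
The proof is in Section 3.
In Section 4 we observe that it needs only a small part of the cube.

\section{Basics}

\subsection{Hypercube graphs}
We write $d$ for the distance in a connected graph.
A distance preserving map between the vertex sets of two graphs is an {\it isometric embedding}.

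Put $J_{m}:=\{\pm1,\dots,\pm m\}$.
The vertices of the {\it hypercube graph} $H_{m}$ are the subsets of $J_{m}$
containing exactly one element of each pair $\{i,-i\}$.
Two vertices are adjacent when they differ in exactly one pair, so that $d(v,w)=m-|v\cap w|$.
The vertex opposite to $v$ is $-v:=\{-i:i\in v\}$.

\subsection{Polar spaces}
Throughout, $\Pi$ is a non-degenerate polar space of finite rank $n\ge 2$ in the sense of \cite{BS}.
We write $p\perp q$ if the points $p,q$ are collinear or equal, and put $p^{\perp}:=\{q:p\perp q\}$.
The subspace spanned by a set $A$ is denoted by $\langle A\rangle$.
Dimensions are projective; in particular, $\dim\emptyset=-1$.
The following facts are standard, see \cite[Chapter 4]{PankovB}.
\begin{enumerate}
\item[(A)]
Mutually collinear points span a singular subspace.
Singular subspaces are projective spaces, and the maximal ones have dimension $n-1$.
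In particular, inside a singular subspace the codimension of an intersection of subspaces
is at most the sum of their codimensions.
\item[(B)]
For a point $p$ and a singular subspace $S$, the set $p^{\perp}\cap S$ is $S$ or a hyperplane of $S$.
It is a hyperplane if $S$ is maximal and $p\notin S$.
\end{enumerate}

\subsection{Dual polar spaces}
Let ${\mathcal G}_{n-1}(\Pi)$ be the set of maximal singular subspaces.
It is the vertex set of the {\it dual polar graph} $\Gamma_{n-1}(\Pi)$,
in which $X$ and $Y$ are adjacent when $X\cap Y$ is a hyperplane of $X$.
The distance is given by the well-known formula
\begin{enumerate}
\item[(C)] $d(X,Y)=n-1-\dim(X\cap Y)$.
\end{enumerate}
For a singular subspace $M$, the {\it parabolic subspace} $[M\rangle_{n-1}$
is the set of all $X\in{\mathcal G}_{n-1}(\Pi)$ with $M\subset X$.

\subsection{Frames}
A {\it frame} is a family of points $(p_{j})_{j\in J_{n}}$ such that
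$$p_{i}\not\perp p_{j}\;\Longleftrightarrow\;j=-i.$$
This condition forces the $2n$ points to be distinct. We need two standard properties of frames.
\begin{enumerate}
\item[(D)]
Each singular subspace is spanned by some points of a frame \cite[Proposition 4.7]{PankovB}.
\item[(E)]
If $I\subset J_{n}$ contains no pair $\{i,-i\}$, then $\langle p_{i}:i\in I\rangle$
has dimension $|I|-1$, and none of its points is collinear with all $p_{-i}$, $i\in I$.
\end{enumerate}
To see (E), intersect this span, whose dimension is at most $|I|-1$,
with the sets $p_{-i}^{\perp}$, $i\in I$, one after another.
The step $i$ removes $p_{i}$ and no other $p_{j}$, $j\in I$.
So the dimension drops $|I|$ times, and it must run from $|I|-1$ to $-1$.

\section{Apartments of dual polar spaces}

\subsection{Main result}
The {\it apartment} of ${\mathcal G}_{n-1}(\Pi)$ defined by a frame $(p_{j})$
consists of the maximal singular subspaces $\langle p_{j}:j\in s\rangle$, $s\in H_{n}$.
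If $M$ is a singular subspace spanned by some points of the frame,
then the members of this apartment containing $M$ form an {\it apartment of} $[M\rangle_{n-1}$.

\begin{theorem}[Pankov \cite{Pankov}]\label{main}
Let $m\le n$ and let $f$ be an isometric embedding of $H_{m}$ in $\Gamma_{n-1}(\Pi)$.
Then there is a singular subspace $M$ of dimension $n-m-1$ such that
$f(H_{m})$ is an apartment of $[M\rangle_{n-1}$.
For $m=n$ we have $M=\emptyset$, so $f(H_{n})$ is an apartment of ${\mathcal G}_{n-1}(\Pi)$.
\end{theorem}

\subsection{A lemma}

\begin{lemma}\label{between}
If $X,Y,Z\in{\mathcal G}_{n-1}(\Pi)$ and $d(X,Z)+d(Z,Y)=d(X,Y)$, then $X\cap Y\subset Z$.
\end{lemma}

\begin{proof}
The codimensions of $X\cap Z$ and $Y\cap Z$ in $Z$ are $d(X,Z)$ and $d(Z,Y)$. Hence
$$\dim(X\cap Y\cap Z)\ge n-1-d(X,Z)-d(Z,Y)=\dim(X\cap Y).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}
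Let $u,v,w\in H_{m}$. By (C),
\begin{equation}\label{eq1}
\dim (f(v)\cap f(w))=n-m-1+|v\cap w|.
\end{equation}
If $v\cap w\subset u$, then $d(v,u)+d(u,w)=d(v,w)$, and Lemma \ref{between} gives
\begin{equation}\label{eq2}
v\cap w\subset u\;\Longrightarrow\;f(v)\cap f(w)\subset f(u).
\end{equation}
Taking $w=-v$, we see that $M:=f(v)\cap f(-v)$ has dimension $n-m-1$ and lies in every $f(u)$.
In particular, $M$ does not depend on $v$.

\smallskip
{\it The points.}
Put $K:=\{m+1,\dots,n\}$.
By (D), there is a frame $(p_{j})$, numbered so that $M=\langle p_{k}:k\in K\rangle$.
We keep the points $q_{j}:=p_{j}$ with $|j|>m$ and replace the others.

For each $i\in J_{m}$ fix vertices $v,w$ with $v\cap w=\{i\}$.
By \eqref{eq1}, the subspace $f(v)\cap f(w)$ has dimension $n-m$.
So, by (A) and (B), it contains a point $q_{i}$ collinear with the $n-m$ points $p_{-k}$, $k\in K$.
By (E), $q_{i}\notin M$. For every vertex $u$ we have
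\begin{equation}\label{eq3}
q_{i}\in f(u)\;\Longleftrightarrow\;i\in u.
\end{equation}
Indeed, if $i\in u$, then $q_{i}\in f(u)$ by \eqref{eq2}.
If $i\notin u$, then $i\in -u$, and so $q_{i}$ lies in $f(-u)\setminus M$, which is disjoint from $f(u)$.

\smallskip
{\it They form a frame.}
Only pairs $q_{i},q_{j}$ with $i\in J_{m}$ have to be checked.
Let $v,w$ be the vertices fixed for $i$.
Then $v\cup w=J_{m}\setminus\{-i\}$, and $-w$ is obtained from $v$ by changing $i$ to $-i$.

If $-j\in K$, then $q_{i}\perp q_{j}$ by the choice of $q_{i}$.
If $j\in K\cup v\cup w$, then $q_{j}$ lies in $f(v)$ or $f(w)$, as $q_{i}$ does in both,
and again $q_{i}\perp q_{j}$.
There remains $j=-i$. The subspaces $X:=f(v)$ and $Y:=f(-w)$ are adjacent, and \eqref{eq3} gives
$$q_{i}\in X\setminus Y,\qquad q_{-i}\in Y\setminus X.$$
By (B), $q_{i}^{\perp}\cap Y$ is a hyperplane of $Y$.
It contains the hyperplane $X\cap Y$ and therefore equals it.
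Thus $q_{i}\not\perp q_{-i}$.

\smallskip
{\it The apartment.}
Each $f(u)$ contains the $n$ points $q_{j}$, $j\in u\cup K$, of this frame. Hence, by (E),
$$f(u)=\langle q_{j}:j\in u\cup K\rangle.$$
Every other member of the apartment defined by $(q_{j})$ contains some $q_{-k}$, $k\in K$,
and so it misses the point $q_{k}\in M$.
Therefore $f(H_{m})$ is the intersection of this apartment with $[M\rangle_{n-1}$.
\qed

\begin{rem}{\rm
For $m=n$ the set $K$ is empty and the auxiliary frame $(p_{j})$ plays no role.
The frame is then obtained by taking for $q_{i}$ the point $f(v)\cap f(w)$, where $v\cap w=\{i\}$.
}\end{rem}

\section{An application of the proof}
The proof produces the frame from the vertices $v,w$ fixed for each $i$ and from their opposites.
So the rest of the cube may be absent.

\begin{cor}\label{cor}
Let $1\le m\le n$ and let $V$ be a set of vertices of $H_{m}$ closed under $u\mapsto -u$.
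Suppose that for each $i\in J_{m}$ there are $v,w\in V$ with $v\cap w=\{i\}$.
If $f:V\to{\mathcal G}_{n-1}(\Pi)$ preserves the distances of $H_{m}$,
then $f(V)$ is contained in an apartment of a parabolic subspace $[M\rangle_{n-1}$ with $\dim M=n-m-1$.
\end{cor}

\begin{proof}
Read Subsection 3.3 with $u,v,w$ ranging over $V$.
The only other vertices occurring there are $-u,-v,-w$, and these belong to $V$.
We obtain a frame $(q_{j})$ such that $M=\langle q_{k}:k\in K\rangle$ and
$f(u)=\langle q_{j}:j\in u\cup K\rangle$ for all $u\in V$.
\end{proof}

For example, let $m\ge 2$ and put $v_{t}:=\{-1,\dots,-t,t+1,\dots,m\}$ for $0\le t\le m$.
The vertices $\pm v_{t}$ form an isometric cycle of length $2m$ in $H_{m}$,
and $v_{i-1}\cap(-v_{i})=\{i\}$ for $1\le i\le m$.
By Corollary \ref{cor}, every isometric cycle of length $2m$ in $\Gamma_{n-1}(\Pi)$ lies in an apartment.
For $m=n$ this is a form of the classical fact that two opposite chambers lie in a common apartment \cite{Tits}.

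\end{document}
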